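\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ms}{\mathbb M^{d\times d}_{sym}}
\newcommand{\MD}{\mathbb M^{d\times d}_{D}}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\QV}{\mathrm{QV}}
\newcommand{\rr}{\mathfrak r}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hh}{\mathfrak h}
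\newcommand{\vv}{\mathfrak v}
\newcommand{\dd}{\mathfrak d}
\newcommand{\be}{\mathbf e}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dive}{\operatorname{div}}

\title[Energy balance in plasticity with softening]{Energy balance and rate dependence in the vanishing viscosity limit of plasticity with softening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the vanishing viscosity limit of quasistatic small strain plasticity with softening, without spatial regularization. Dal Maso, DeSimone, Mora, and Morini proved that the limit satisfies an energy inequality. Under the same hypotheses, and in every dimension, we show that the missing energy consists of three terms: the elastic energy of the stress fluctuations, a viscous dissipation that survives in thin bands, and a remainder bounded by the quadratic variation in time of the elastic strain. Viscosities that decay rapidly in time remove the second term and produce a rate-independent class of solutions. In dimension one these satisfy the energy balance up to jumps. In the second part of the paper, examples with smooth data show that none of the three terms can be omitted and that the bound on the remainder is sharp. In particular, with constant viscosity the limit can be rate dependent.
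\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} plasticity with softening, vanishing viscosity, energy balance, rate-independent processes, shear bands, quadratic variation, Young measures.}

\tableofcontents

\section{Introduction}

A material {\em softens\/} when plastic flow makes its elastic domain contract. We consider the small strain associative model of this phenomenon studied by Dal Maso, DeSimone, Mora, and Morini in \cite{DDMM}. The body occupies a domain $\Om\subset\R^d$ and is driven by a displacement $w(t)$ imposed on a part $\Gamma_0$ of the boundary. The material is described by an elasticity tensor $\C$, a compact convex set $K$, and a concave {\em softening potential\/} $V$. In the strong formulation, the displacement $u$, the elastic and plastic strains $e$ and $p$, and the internal variable $z$ satisfy
\begin{itemize}
\item[(sf1)] kinematic admissibility: $Eu=e+p$ in $\Om$ and $u=w$ on $\Gamma_0$;
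\item[(sf2)] constitutive equations: $\sigma=\C e$ and $\zeta=-V'(z)$;
\item[(sf3)] equilibrium: $\dive\sigma=0$ in $\Om$ and $\sigma n=0$ on $\partial\Om\setminus\Gamma_0$;
\item[(sf4)] flow rule: $S:=(\sigma_D,\zeta)$ belongs to $K$, and the rate of $q:=(p,z)$ is normal to $K$ at $S$.
\end{itemize}

Since the energy is not convex, a selection criterion is needed. In \cite{DDMM} condition (sf4) is replaced by the viscous law $\e\dot q=S-P_KS$, where $P_K$ is the projection onto $K$. Along a sequence $\e_k\to0$ the solutions $(u_k,e_k,q_k)$ converge to a triple $(u,e,\mu)$, in which $\mu$ is a system of generalized Young measures describing $q$. The main result of that paper \cite[Theorems 5.4 and 5.6]{DDMM} states that such a limit exists, is kinematically admissible and in equilibrium, and satisfies the stress constraint and the energy inequality
\begin{equation}\label{gap}
\Lambda(T):=\QQ(e_0)+\V(z_0)+\int_0^T\!\langle\sigma,E\dot w\rangle\,dt-\QQ(e(T))-\V(\mu_T)-\D_H(\mu;0,T)\ \ge\ 0 .
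\end{equation}
Here $\QQ$ is the elastic energy, $\V$ the softening energy, and $\D_H$ the plastic dissipation. In the examples of \cite{DDMM} energy is lost only at jump times.

For other vanishing viscosity limits an energy {\em balance\/} is known, in which viscous effects appear only at jumps. This is the case in finite dimension \cite{EM,MRS1}, and for energies with suitable compactness properties \cite{MRS2,RSV}. In plasticity it has been obtained when the stress constraint is mollified \cite{DDS,BFM}, or when the softening variable carries a gradient term \cite{CR}. These results do not apply to (sf1)--(sf4), where nothing prevents oscillations and concentrations in space. For this model an energy balance is proved in \cite{GS} for globally stable evolutions. As shown there, these miss the decreasing branch of the stress--strain curve. To our knowledge, \eqref{gap} has remained the best general information on the energy of the viscous limit.

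It is therefore natural to ask whether this limit is rate independent, and whether $\Lambda$ increases only at jumps. We show that both answers are negative, and we determine what holds instead. Our main result (Theorem~\ref{main}) gives, in every dimension and for almost every $T$,
\begin{equation}\label{twosided}
\OO(T)+\int_0^T\beta^2\,dt\ \le\ \Lambda(T)\ \le\ \OO(T)+\int_0^T\beta^2\,dt+\QV(0,T).
\end{equation}
The term $\OO(T)=\lim_k\QQ(e_k(T)-e(T))$ is the energy stored in the fluctuations of the stress. The function $\beta$ is the limit speed of the curves $\sqrt{\e_k}\,q_k$ in $L^2$. It detects, for instance, slips of order one across bands of width $\e_k$. Finally, $\QV$ is a quadratic variation in time of the elastic strain. The same quantity $\QV$ controls the violation of the flow rule.

We then show that the term $\beta$ can always be removed. It is enough to let the viscosity decay rapidly in time, for instance to take $\e_k(t)=k^{-1-t}$. The resulting limits exist for all data, form a rate-independent class, and satisfy \eqref{twosided} with $\beta=0$ (Theorem~\ref{existence}). In dimension one, and hence for simple shears, they satisfy the energy balance with jump terms only (Corollary~\ref{oneD}).

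The proof adapts the usual derivation of a lower energy estimate from stability (see, e.g., \cite{DDM}). We compare the viscous solution at two times and test with the stress at the {\em later\/} time. With this choice the concavity of $V$ gives a term with the favourable sign. We then average over the increments, in the spirit of \cite{DR} and \cite{RV}. The rapidly decaying viscosities are related to the idea of letting a system relax before the load is changed, used in \cite{ACFS}.

The second part of the paper contains three examples, all with $C^\infty$ data.
\begin{itemize}
\item[(a)] In Theorem~\ref{band}, valid for $d=1$ and for simple shears in any dimension, the limit with constant viscosity is unique and has no jumps, but $\beta>0$. The limit stress obeys a Maxwell-type law, so the evolution is {\em rate dependent\/}.
\item[(b)] In Theorem~\ref{front}, valid for every $d\ge2$ and for both kinds of viscosity, a moving front dissipates energy continuously in time. The constant $1$ in front of $\QV$ in \eqref{twosided} is shown to be optimal.
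\item[(c)] In Theorem~\ref{osc}, valid for $d\ge3$, the stresses do not converge strongly, so that $\OO>0$.
\end{itemize}
Thus, for the rate-independent class, the energy balance up to jumps holds for all data if and only if $d=1$. The influence of the initial imperfection on the width of a viscoplastic band, used in (a), is a classical observation \cite{Nee}. Macroscopic dissipation produced by many small snap-through events, as in (b), was derived for discrete chains in \cite{MT}.

We do not describe the transition paths at jumps, and we do not know whether $\OO$ can be positive when $d=2$.

\section{Notation and preliminary results}

\subsection{Mathematical preliminaries}
We use the notation of \cite{DDMM}. The $L^r$ norm is denoted by $\|\cdot\|_r$, duality products by $\langle\cdot,\cdot\rangle$, and the canonical basis of $\R^d$ by $\be_1,\dots,\be_d$. The space of symmetric matrices is $\Ms$, the trace-free ones form $\MD$, and $\xi_D$ is the deviator of $\xi$. For $d=1$ we set $\MD:=\R$ and $\xi_D:=\xi$. We write $\Xi:=\MD\times\R$.

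\medskip\noindent{\bf Generalized Young measures.}
We refer to \cite{YM} for systems $\mu=(\mu_{t_1\dots t_m})$ of generalized Young measures. Each $\mu_{t_1\dots t_m}$ is a positive linear functional on the continuous functions $f(x,\xi_1,\dots,\xi_m,\eta)$ on $\overline\Om\times\Xi^m\times\R$ that are positively one-homogeneous in $(\xi_1,\dots,\xi_m,\eta)$. These functionals are compatible with projections. We say that $q_k\colon[0,+\infty)\to L^1(\Om;\Xi)$ {\em generates $\mu$ on\/} $\Theta\subset[0,+\infty)$ if
$$
\int_\Om f(x,q_k(t_1),\dots,q_k(t_m),1)\,dx\to\langle f,\mu_{t_1\dots t_m}\rangle
$$
for all such $f$ and all $t_1<\dots<t_m$ in $\Theta$. The system is {\em left-continuous\/} if the right-hand side is left-continuous in $(t_1,\dots,t_m)$. The system associated with a measure-valued function $q$ is denoted by $\boldsymbol\delta_q$.

We use the Helly theorem \cite[Theorem 8.10]{YM} in the following form. If $q_k(0)$ is independent of $k$ and the $q_k$ have locally equibounded variation in $L^1$, then a subsequence generates a left-continuous system on a set $\Theta\ni0$ with at most countable complement.

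\medskip\noindent{\bf Metric derivatives.}
Let $\rho$ be a pseudodistance on an interval, with $\rho(s,t)\le\int_s^t\bar a$ for all $s<t$ and some $\bar a\in L^2_{loc}$. By \cite[Theorem 1.1.2]{AGS} the limit $\beta(t):=\lim_{h\to0}\rho(t,t+h)/|h|$ exists for a.e.\ $t$, and
\begin{equation}\label{md}
\beta\le\bar a\ \text{ a.e.},\qquad \rho(s,t)\le\int_s^t\beta .
\end{equation}

\subsection{Mechanical preliminaries}
The hypotheses are those of \cite{DDMM}.

\medskip\noindent{\bf The reference configuration.}
The set $\Om\subset\R^d$, $d\ge1$, is bounded, connected, open, and Lipschitz. The set $\Gamma_0\subset\partial\Om$ is closed and has positive surface measure. In case (DN) the rest of the boundary is traction free. In case (DP) we have $\Om=(0,1)^d$, $\Gamma_0$ consists of the faces $x_1=0$ and $x_1=1$, and all fields are periodic in $x_2,\dots,x_d$. A stress $\sigma\in L^2(\Om;\Ms)$ is {\em in equilibrium\/} if $\langle\sigma,Ev\rangle=0$ for every $v\in H^1(\Om;\R^d)$ vanishing on $\Gamma_0$ (and periodic in case (DP)).

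\medskip\noindent{\bf Energies and dissipation.}
The tensor $\C$ is symmetric and positive definite, and leaves $\MD$ invariant. The set $K\subset\Xi$ is a compact convex neighbourhood of $0$ such that $(\sigma,\zeta)\in K$ implies $(0,\zeta)\in K$. Its support function is $H$. The potential $V\in C^2(\R)$ is concave, with $V''$ bounded. The closure of the range of $-V'$ lies in the interior of the projection of $K$ onto $\R$. By \cite[Section 2.2]{DDMM} there is $c>0$ such that
\begin{equation}\label{coerc}
H(\xi,\theta)+V'(z)\theta\ge c\,|(\xi,\theta)|\qquad\text{for all }(\xi,\theta)\in\Xi,\ z\in\R .
\end{equation}
We set
$$
\QQ(e):=\tfrac12\langle\C e,e\rangle,\qquad \HH(q):=\int_\Om H(q)\,dx,\qquad \V(z):=\int_\Om V(z)\,dx .
$$
For a system $\mu$, with $\theta$ denoting the last component of $\xi\in\Xi$, we define
$$
\V(\mu_t):=\langle\eta V(\theta/\eta),\mu_t\rangle,\qquad \HH(\mu;s,t):=\langle H(\xi_2-\xi_1),\mu_{st}\rangle .
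$$
The first integrand is extended to $\eta\le0$ by its limit as $\eta\to0^+$. The dissipation $\D_H(\mu;a,b)$ is the supremum of $\sum_j\HH(\mu;t_{j-1},t_j)$ over all partitions of $[a,b]$. By the triangle inequality for $H$, it is additive on adjacent intervals.

We denote by $(p(t),z(t))$ the barycentre of $\mu_t$. We define $\zeta(t)\in L^\infty(\Om)$ by $\langle\zeta(t),\phi\rangle=-\langle\phi(x)\eta V'(\theta/\eta),\mu_t\rangle$ for $\phi\in C(\overline\Om)$, with the integrand set to $0$ for $\eta\le0$. If $q_k$ generates $\mu$ on $\Theta$, then $-V'(z_k(t))\wto\zeta(t)$ weakly$^*$ in $L^\infty$ for $t\in\Theta$.

\medskip\noindent{\bf The data.}
We fix $w\in H^1_{loc}([0,+\infty);H^1(\Om;\R^d))$, $u_0\in H^1(\Om;\R^d)$, $e_0\in L^2(\Om;\Ms)$, and $q_0=(p_0,z_0)\in L^2(\Om;\Xi)$. We assume that $Eu_0=e_0+p_0$, that $u_0=w(0)$ on $\Gamma_0$, and that $\C e_0$ is in equilibrium.

\section{Regularized evolution}

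In this section we introduce time-dependent viscosities and prove the estimates needed to pass to the limit.

\subsection{Definition and properties}
A {\em viscosity\/} is a continuous function $\e\colon[0,+\infty)\to(0,+\infty)$.

\begin{definition}
The {\em regularized evolution\/} with viscosity $\e$ is the function $(u,e,q)\in H^1_{loc}([0,+\infty);H^1\times L^2\times L^2)$, $q=(p,z)$, with initial value $(u_0,e_0,q_0)$, such that:
\begin{itemize}
\item[(re1)] $Eu(t)=e(t)+p(t)$ in $\Om$ and $u(t)=w(t)$ on $\Gamma_0$, for every $t$;
\item[(re2)] $\sigma(t):=\C e(t)$ is in equilibrium for every $t$;
\item[(re3)] $\e(t)\dot q(t)=S(t)-P_KS(t)$ for a.e.\ $t$, where $S:=(\sigma_D,-V'(z))$.
\end{itemize}
\end{definition}

For constant $\e$, existence and uniqueness are proved in \cite[Theorem 4.4]{DDMM}, and the energy equality \eqref{en} below in \cite[Theorem 4.3]{DDMM}. On every bounded interval, the change of time $t\mapsto\int_0^tdr/\e(r)$ reduces the general case to $\e=1$. Hence these results hold for every viscosity.

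\begin{definition}\label{types}
Let $\e_k$ be viscosities converging to $0$ locally uniformly. The sequence is {\em of type\/} (C) if each $\e_k$ is constant. It is {\em of type\/} (D) if
$$
\sup_k\sup_{0\le s\le t\le T}\frac{\e_k(t)}{\e_k(s)}<+\infty\ \text{ for every }T,\qquad \lim_{k\to\infty}\frac{\e_k(t)}{\e_k(s)}=0\ \text{ for all }s<t .
$$
\end{definition}

In the rest of this section $\e_k$ is of type (C) or (D), and $(u_k,e_k,q_k)$ are the corresponding regularized evolutions. These functions and $w$ are extended to $t<0$ by their values at $0$. The symbol $C_T$ denotes constants independent of $k$. We set
$$
\EE_k:=\QQ(e_k)+\V(z_k),\qquad a_k:=\sqrt{\e_k}\,\|\dot q_k\|_2,\qquad \mm_k:=\big(\HH(\dot q_k)+a_k^2+\|E\dot w\|_2\big)\LL^1,
$$
with $a_k=0$ for $t<0$. The energy equality reads
\begin{equation}\label{en}
\EE_k(t)+\int_s^t\big(\HH(\dot q_k)+a_k^2\big)\,dr=\EE_k(s)+\int_s^t\langle\sigma_k,E\dot w\rangle\,dr\qquad(s<t).
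\end{equation}
By \eqref{coerc} it gives
$$
\QQ(e_k(t))+c\int_0^t\|\dot q_k\|_1\,dr+\int_0^ta_k^2\,dr\le\QQ(e_0)+\sup_{[0,t]}\|\sigma_k\|_2\int_0^t\|E\dot w\|_2\,dr .
$$
Therefore
\begin{equation}\label{bounds}
\sup_{[0,T]}\|e_k\|_2+\int_0^T\|\dot q_k\|_1\,dt+\mm_k([0,T])\le C_T .
\end{equation}

\subsection{Estimates involving two times}
Given $s<t$, we write $\Delta f:=f(t)-f(s)$ and define
\begin{align*}
\FF_k(s,t)&:=\HH(\Delta q_k)-\langle P_KS_k(t),\Delta q_k\rangle,\\
\GG_k(s,t)&:=\V(z_k(t))-\V(z_k(s))-\langle V'(z_k(t)),\Delta z_k\rangle .
\end{align*}
Both are nonnegative, by the definition of $H$ and the concavity of $V$. Both are bounded by a constant times $\|\Delta q_k\|_1$. Note that $\FF_k(s,t)=0$ if and only if $\Delta q_k$ is normal to $K$ at $P_KS_k(t)$ a.e.\ in $\Om$.

\begin{lemma}\label{twotimes}
For a.e.\ $t>0$ and every $s<t$ we have
\begin{equation}\label{key}
\begin{split}
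-\Delta\EE_k+\langle\sigma_k(t),\Delta Ew\rangle+\FF_k(s,t)+\GG_k(s,t)\qquad\qquad\\
=\QQ(\Delta e_k)+\HH(\Delta q_k)+\e_k(t)\langle\dot q_k(t),\Delta q_k\rangle .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Since $\QQ$ is quadratic, $\QQ(e_k(s))-\QQ(e_k(t))=\QQ(\Delta e_k)-\langle\sigma_k(t),\Delta e_k\rangle$. By (re1) and (re2),
$$
\langle\sigma_k(t),\Delta e_k\rangle=\langle\sigma_k(t),\Delta Ew\rangle-\langle\sigma_k(t)_D,\Delta p_k\rangle .
$$
Using the definition of $\GG_k$ we obtain
$$
-\Delta\EE_k+\langle\sigma_k(t),\Delta Ew\rangle+\GG_k(s,t)=\QQ(\Delta e_k)+\langle S_k(t),\Delta q_k\rangle .
$$
It remains to substitute $S_k=P_KS_k+\e_k\dot q_k$.
\end{proof}

For $0\le s<t$ the last term in \eqref{key} satisfies
\begin{equation}\label{cross}
|\e_k(t)\langle\dot q_k(t),\Delta q_k\rangle|\le a_k(t)\int_s^t\omega_k(r,t)\,a_k(r)\,dr,\qquad\omega_k(r,t):=\sqrt{\e_k(t)/\e_k(r)} .
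\end{equation}

\begin{lemma}\label{equi}
For $0\le s<t\le T$ we have $\QQ(e_k(t)-e_k(s))\le C_T\,\mm_k([s,2t-s])$.
\end{lemma}

\begin{proof}
Let $I:=[s,2t-s]$. We apply \eqref{key} to the pairs $(s,\tau)$ and $(t,\tau)$, for a.e.\ $\tau\in(t,2t-s)$. The kernel $\omega_k$ is locally bounded, uniformly in $k$. Hence \eqref{en}, \eqref{bounds}, and \eqref{cross} give
$$
\QQ(e_k(\tau)-e_k(s))+\QQ(e_k(\tau)-e_k(t))\le C_T\,\mm_k(I)+C_T\,a_k(\tau)\int_Ia_k\,dr .
$$
The left-hand side is at least $\frac12\QQ(e_k(t)-e_k(s))$. We average in $\tau$ and use the inequality $(\int_Ia_k)^2\le2(t-s)\int_Ia_k^2$.
\end{proof}

\section{Approximable quasistatic evolution}

This section contains the main results.

\subsection{Definition and properties}
For type (C) the following notion is that of \cite[Definition 5.1]{DDMM}.

\begin{definition}
An {\em approximable quasistatic evolution\/} of type (C), respectively (D), is a weakly$^*$ left-continuous triple $(u,e,\mu)$ for which there exist viscosities $\e_k$ of that type, and a set $\Theta\subset[0,+\infty)$ of full measure containing $0$, such that:
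\begin{itemize}
\item $q_k$ generates $\mu$ on $\Theta$;
\item $u_k(t)\wto u(t)$ weakly$^*$ in $BD(\Om)$ and $e_k(t)\wto e(t)$ weakly in $L^2$, for every $t\in\Theta$.
\end{itemize}
We set $\sigma:=\C e$.
\end{definition}

The next lemma introduces the quantities that appear in \eqref{twosided}.

\begin{lemma}\label{limits}
Let $(u,e,\mu)$ be an approximable quasistatic evolution. After passing to a subsequence, the following properties hold.
\begin{itemize}
\item[(a)] The limits
$$
\OO(t):=\lim_k\QQ(e_k(t)-e(t)),\qquad G(s,t):=\lim_k\QQ(e_k(t)-e_k(s))
$$
exist for every $t\in\Theta$ and for all $s,t\in\R$, respectively.
\item[(b)] For $0\le a<b$ the quadratic variation
$$
\QV(a,b):=\liminf_{h\to0^+}\frac1h\int_a^bG(t-h,t)\,dt
$$
is finite. The function $e$ is strongly continuous in $L^2$ outside a countable set of times.
\item[(c)] For type {\rm(C)}, the limit $\rho(s,t):=\lim_k\sqrt{\e_k}\,\|q_k(t)-q_k(s)\|_2$ exists for all $s,t$, and has a metric derivative $\beta\in L^2_{loc}$.
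\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{bounds} we may assume that
\begin{equation}\label{meas}
\HH(\dot q_k)\LL^1\wto\hh,\qquad a_k^2\LL^1\wto\vv,\qquad\mm_k\wto\mm
\end{equation}
weakly$^*$ as Radon measures on $\R$. Lemma~\ref{equi} gives
\begin{equation}\label{equi2}
\limsup_k\QQ(e_k(t)-e_k(s))\le C_T\,\mm([s,2t-s])\qquad(s<t\le T),
\end{equation}
where the case $s<0$ is reduced to $s=0$.

By a diagonal argument, $\QQ(e_k(t))$ and $\QQ(e_k(t)-e_k(s))$ converge for $s,t$ in a countable dense set containing the atoms of $\mm$. By \eqref{equi2} and the triangle inequality for $\QQ^{1/2}$, they converge for all $s,t$. For $t\in\Theta$, weak convergence yields $\OO(t)=\lim_k\QQ(e_k(t))-\QQ(e(t))$. This proves (a).

Integrating \eqref{equi2} gives $\QV(a,b)\le2C_b\,\mm([a,b])$. By lower semicontinuity, $\QQ(e(t)-e(s))\le C_T\,\mm([s,2t-s])$ for $s<t$ in $\Theta$. By weak left-continuity this extends to all $0\le s<t\le T$. So $e$ is strongly continuous at every time that is not an atom of $\mm$, and (b) follows.

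For type (C) we have $\sqrt{\e_k}\|q_k(t)-q_k(s)\|_2\le\int_s^ta_k$. We may assume that $a_k\wto\bar a$ weakly in $L^2_{loc}$. The Arzel\`a--Ascoli theorem gives a pseudodistance $\rho$ with $\rho(s,t)\le\int_s^t\bar a$, and (c) follows from \eqref{md}.
\end{proof}

For type (D) we set $\beta:=0$. For type (C), weak lower semicontinuity gives $\bar a^2\LL^1\le\vv$. So in both cases
\begin{equation}\label{betav}
\beta^2\LL^1\le\vv .
\end{equation}
From now on we keep the subsequence of Lemma~\ref{limits}, and we remove from $\Theta$ the atoms of $\mm$ different from $0$. The violation of the flow rule on $[a,b]$ is measured by
$$
\FF(a,b):=\liminf_{h\to0^+}\,\limsup_{k\to\infty}\frac1h\int_a^b\FF_k(t-h,t)\,dt\ \ge0 .
$$

\begin{theorem}\label{main}
Let $(u,e,\mu)$ be an approximable quasistatic evolution of type {\rm(C)} or {\rm(D)}. Then for every $t>0$ we have:
\begin{itemize}
\item[(ev1)] weak kinematic admissibility: $Eu(t)=e(t)+p(t)$ in $\Om$, and on $\Gamma_0$ the measure $p(t)$ has surface density $(w(t)-u(t))\odot n$;
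\item[(ev2)] equilibrium: $\sigma(t)$ is in equilibrium;
\item[(ev3)] stress constraint: $(\sigma(t)_D,\zeta(t))\in K$ a.e.\ in $\Om$.
\end{itemize}
Moreover, there is a nonnegative Radon measure $\rr$ on $[0,+\infty)$ with the following properties:
\begin{itemize}
\item[(ev4)] energy equality: for every $T\in\Theta$,
\begin{multline*}
\QQ(e(T))+\OO(T)+\V(\mu_T)+\D_H(\mu;0,T)+\int_0^T\beta^2\,dt+\rr([0,T))\\
=\QQ(e_0)+\V(z_0)+\int_0^T\langle\sigma,E\dot w\rangle\,dt\,;
\end{multline*}
\item[(ev5)] bound on the remainder: for all $0\le a<b$,
$$
\rr([a,b))+\FF(a,b)\le\QV(a,b).
$$
\end{itemize}
\end{theorem}

\begin{remark}
Conditions (ev4) and (ev5) imply \eqref{twosided} for $T\in\Theta$. By left-continuity they imply \eqref{gap} for every $T$, so the theorem contains \cite[Theorem 5.4]{DDMM}. The main new point is (ev5). Where $\QV$ vanishes, no energy is unaccounted for, and the normality rule holds asymptotically for the increments of $q_k$ over short macroscopic times. If $e_k(t)\to e(t)$ strongly for a.e.\ $t$, then $\QV$ depends only on $e$, since $G(t-h,t)=\QQ(e(t)-e(t-h))$ for a.e.\ $t$.
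\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
{\it Step 1. Conditions {\rm(ev1)--(ev3)}.}
We argue as in \cite[Theorem 5.4]{DDMM}. For $t\in\Theta$, conditions (ev1) and (ev2) follow from (re1) and (re2) by weak convergence (see \cite[Lemma 2.1]{DDM}). By (re3) and \eqref{bounds},
$$
\int_0^T\|S_k-P_KS_k\|_2^2\,dt\le C_T\max_{[0,T]}\e_k\to0 .
$$
The $K$-valued fields form a weakly closed set, so (ev3) holds for a.e.\ $t$. The three conditions extend to every $t>0$ by left-continuity.

\medskip\noindent{\it Step 2. The energy equality.}
For $s<t$ in $\Theta$, convexity and homogeneity give
$$
\HH(\mu;s,t)=\lim_k\HH(q_k(t)-q_k(s))\le\hh([s,t]).
$$
Approximating from the left by points of $\Theta$, we get $\HH(\mu;s,t)\le\hh([s,t))$ for all $0\le s<t$. Hence $\D_H(\mu;s,t)\le\hh([s,t))$. As $\D_H$ is additive, there is a measure $\dd$ with
$$
0\le\dd\le\hh,\qquad\dd([s,t))=\D_H(\mu;s,t).
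$$
We define
\begin{equation}\label{defr}
\rr:=(\hh-\dd)+(\vv-\beta^2\LL^1),
\end{equation}
which is nonnegative by \eqref{betav}.

Let $T\in\Theta$, $T>0$. Then $\EE_k(T)\to\QQ(e(T))+\OO(T)+\V(\mu_T)$. Since $T$ is not an atom of $\mm$, the dissipation integral in \eqref{en} on $[0,T]$ tends to $(\hh+\vv)([0,T))$. The work converges by dominated convergence. This proves (ev4).

\medskip\noindent{\it Step 3. The viscous term.}
Fix $0\le a<b$ and $h>0$. We claim that
\begin{equation}\label{Ik}
I_k:=\int_a^b\e_k(t)\langle\dot q_k(t),q_k(t)-q_k(t-h)\rangle\,dt\quad\text{satisfies}\quad\limsup_kI_k\le h\int_{a-h}^b\beta^2\,dt .
\end{equation}

For type (D), \eqref{cross} and the Cauchy inequality give
$$
|I_k|\le\Big(\int_0^b\!\!\int_0^t\omega_k(r,t)^2\,dr\,dt\Big)^{1/2}\int_0^ba_k^2\,dt .
$$
The first factor tends to $0$ by Definition~\ref{types} and dominated convergence. The second is bounded.

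For type (C), let $v_k:=\sqrt{\e_k}\,q_k$, so that $\|\dot v_k\|_2=a_k$. These curves are $\frac12$-H\"older continuous on $(-\infty,b]$, uniformly in $k$. Take a partition $(t_j)$ of $[a,b]$ with mesh $\eta$. On $(t_{j-1},t_j)$ we replace $v_k(t)-v_k(t-h)$ by its value at $t_j$, and obtain
$$
I_k\le\sum_j\langle v_k(t_j)-v_k(t_{j-1}),v_k(t_j)-v_k(t_j-h)\rangle+C_b\sqrt\eta .
$$
By the Cauchy inequality and \eqref{md},
$$
\limsup_kI_k\le\sum_j\int_{t_{j-1}}^{t_j}\beta\,dt\int_{t_j-h}^{t_j}\beta\,ds+C_b\sqrt\eta .
$$
As $\eta\to0$ the right-hand side tends to $\int_a^b\int_{t-h}^t\beta(t)\beta(s)\,ds\,dt$. Since $2\beta(t)\beta(s)\le\beta(t)^2+\beta(s)^2$, this proves \eqref{Ik}.

\medskip\noindent{\it Step 4. The bound on the remainder.}
We write \eqref{key} with $s=t-h$, drop the term $\GG_k\ge0$, and express $\Delta\EE_k$ by \eqref{en}. Then we integrate over $t\in(a,b)$, divide by $h$, and let $k\to\infty$. For a.e.\ $t$ we have $\lim_k\HH(q_k(t)-q_k(t-h))\le\dd([t-h,t))$. By dominated convergence and \eqref{Ik},
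\begin{multline}\label{avg}
\frac1h\int_a^b(\hh+\vv)([t-h,t))\,dt+W_h+\limsup_k\frac1h\int_a^b\FF_k(t-h,t)\,dt\\
\le\frac1h\int_a^bG(t-h,t)\,dt+\frac1h\int_a^b\dd([t-h,t))\,dt+\int_{a-h}^b\beta^2\,dt,
\end{multline}
where
$$
W_h:=\frac1h\int_a^b\Big(\langle\sigma(t),Ew(t)-Ew(t-h)\rangle-\int_{t-h}^t\langle\sigma,E\dot w\rangle\,dr\Big)dt .
$$
As $h\to0^+$, both terms of $W_h$ tend to $\int_a^b\langle\sigma,E\dot w\rangle\,dt$, so $W_h\to0$. By Fubini's theorem, every Radon measure $\nu$ satisfies $\frac1h\int_a^b\nu([t-h,t))\,dt\to\nu([a,b))$. Taking the lower limit in \eqref{avg} and recalling \eqref{defr}, we obtain (ev5).
\end{proof}

\subsection{The existence result}
We now show that evolutions without the band term exist for all data.

\begin{theorem}\label{existence}
Every sequence of viscosities of type {\rm(C)} or {\rm(D)} has a subsequence that generates an approximable quasistatic evolution. In particular, for all data there is an evolution satisfying {\rm(ev1)--(ev5)} with $\beta=0$.

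The evolutions of type {\rm(D)} form a rate-independent class. More precisely, let $\psi$ be a $C^1$ diffeomorphism of $[0,+\infty)$ onto itself. Then $(u,e,\mu)$ is of type {\rm(D)} for the datum $w$ if and only if $(u,e,\mu)\circ\psi$ is of type {\rm(D)} for the datum $w\circ\psi$.
\end{theorem}

\begin{proof}
The compactness argument is that of \cite[Theorem 5.6]{DDMM}. By \eqref{bounds} and the Helly theorem, a subsequence of $q_k$ generates a left-continuous system $\mu$ on a set $\Theta$. For $t\in\Theta$ the pairs $(u_k(t),e_k(t))$ are bounded in $BD\times L^2$, locally uniformly in $t$. Each weak$^*$ cluster point satisfies (ev1) and (ev2), with $p(t)$ given by the barycentre of $\mu_t$.

These conditions determine the pair. Indeed, two solutions differ by $(v,Ev)$, where $Ev\in L^2$ and $v=0$ on $\Gamma_0$. Then $v\in H^1$ by Korn's inequality, and $\langle\C Ev,Ev\rangle=0$, so $v=0$. Hence the whole subsequence converges to a pair $(u(t),e(t))$. The same argument, applied to $(u(s),e(s))$ as $s\uparrow t$ in $\Theta$, provides a weakly$^*$ left-continuous extension to all times. The second assertion follows from Theorem~\ref{main} with $\e_k(t)=k^{-1-t}$.

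Finally, $(u_k,e_k,q_k)\circ\psi$ is the regularized evolution with datum $w\circ\psi$ and viscosity $(\e_k\circ\psi)/\dot\psi$. Since $\dot\psi$ is continuous and positive, this sequence is of type (D) if and only if $\e_k$ is. Moreover $\psi$ preserves null sets and left-continuity.
\end{proof}

\section{The case of simple shear}

In this section $d=1$. By \cite[Theorems 6.1 and 6.3]{DDMM} this case also describes simple shears in any dimension. Take boundary conditions (DP), $\C=\mathrm{Id}$, and $K=\{(\sigma,\zeta):(|\sigma|,\zeta)\in K^R\}$, with $K^R\subset\R^2$ symmetric in the first variable. The solutions are then obtained from the one-dimensional ones for $K^R$, by multiplying $u$ by $\sqrt2\,\be_2$ and the strains by $\sqrt2\,\be_1\odot\be_2$.

\subsection{Energy balance up to jumps}

\begin{corollary}\label{oneD}
Let $d=1$. Then $\OO=0$, the function $e$ has locally bounded variation, {\rm(ev4)} holds for every $T$, and
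$$
0\le\rr\le\sum_{t\ge0}\QQ\big(e(t+)-e(t)\big)\,\delta_t .
$$
In particular, for evolutions of type {\rm(D)} the loss $\Lambda$ in \eqref{gap} is a pure jump function, and it jumps only where the stress does.
\end{corollary}

\begin{proof}
By equilibrium, $e_k(t)$ is constant in space, so it converges strongly for $t\in\Theta$. It vanishes if one endpoint is traction free. Otherwise $|\Om|\,e_k=\int_\Om(Ew-p_k)\,dx$. By \eqref{bounds}, $e$ has locally bounded variation. All terms in (ev4) are then left-continuous in $T$, so (ev4) holds for every $T$.

Let $\nu$ be the variation measure of $e$ with respect to the norm $\QQ^{1/2}$. Then $G(t-h,t)\le\nu([t-h,t))^2$ for a.e.\ $t$. Hence (ev5) gives $\rr(I)\le\nu(I)^2$ for every interval $I=[a,b)$. Summing over the dyadic subintervals $I_j$ of $I$ of a given generation, we get
$$
\rr(I)\le(\nu\otimes\nu)\Big(\bigcup_jI_j\times I_j\Big).
$$
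As the partition is refined, the right-hand side tends to $\sum_{t\in I}\nu(\{t\})^2$, and $\nu(\{t\})^2=\QQ(e(t+)-e(t))$.
\end{proof}

\subsection{A rate-dependent limit}
We now show that the last assertion of Corollary~\ref{oneD} fails for constant viscosities. Let $\Om=(0,1)$, $\Gamma_0=\{0,1\}$, $\C=1$, and $K=\{|\sigma|+|\zeta|\le3\}$. Let $g:=-V'$ be smooth and nondecreasing, with
$$
g(\theta)=-1\iff\theta\le-1,\qquad g(\theta)=\theta\ \text{ on }[0,\tfrac32],\qquad g=2\ \text{ on }[2,+\infty).
$$
The data are
$$
u_0=e_0=p_0=0,\qquad z_0(x)=1-\tfrac52x,\qquad w(t,x)=\varphi(t)x,
$$
where $\varphi$ is smooth, $\varphi(t)=t$ on $[0,3]$, and $0\le\dot\varphi\le1$.

\begin{theorem}\label{band}
For these data there is exactly one approximable quasistatic evolution of type {\rm(C)}. Its stress is given by $\sigma(t)=t$ for $t\le2$ and by
\begin{equation}\label{maxwell}
\dot\sigma=\dot\varphi-2(\sigma-1)\quad\text{for }t>2,\qquad\sigma(2)=2 .
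\end{equation}
With $\ell:=\varphi-\sigma$, we have $u(t,x)=\ell(t)+\sigma(t)x$ and $\mu=\boldsymbol\delta_{(\ell\delta_0,\,z_0+\ell\delta_0)}$. Moreover,
$$
\Lambda(T)=\int_0^T\beta^2\,dt=2\int_2^T(\sigma-1)^2\,dt>0\qquad\text{for every }T>2 .
$$
\end{theorem}

\begin{remark}
This evolution is Lipschitz continuous in time. For $\varphi(t)=t$ the stress is $\frac32+\frac12\exp(4-2t)>\frac32$ when $t\ge2$. Let now $\varphi$ be a diffeomorphism with $\dot\varphi=\frac12$ for large $t$. The loading path is the same, but the stress tends to $\frac54$. Thus the evolutions of type (C) do not form a rate-independent class. If $\varphi$ is eventually constant, the slip $\ell$ keeps growing while the boundary displacement is held fixed.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{band}]
The idea is that the region $x\ge\frac45$ is perfectly plastic and limits the stress to $2+10\e$. This triggers a band of width $4\e$ at $x=0$.

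Let $0<\e<\frac1{10}$ and $\alpha_\e:=\sigma_\e-2$. For $0\le\sigma\le3$ and $|\zeta|\le2$ we have
$$
(\sigma,\zeta)-P_K(\sigma,\zeta)=\tfrac12(\sigma+|\zeta|-3)^+(1,\sgn\zeta).
$$
We therefore consider the Lipschitz system
\begin{equation}\label{bandode}
2\e\dot p_\e=(\alpha_\e+|g(z_\e)|-1)^+,\qquad z_\e=z_0+p_\e\sgn z_0,\qquad\alpha_\e=\varphi-2-\int_0^1p_\e\,dx,
\end{equation}
with $p_\e(0)=0$. Its solution is the regularized evolution provided $0\le\sigma_\e\le3$. For $t\le2$ we have $p_\e=0$ and $\sigma_\e=t$. From now on $t\ge2$.

\medskip\noindent{\it Step 1. The active region.}
On $[\frac45,1)$ we have $z_\e\le-1$, hence $2\e\dot p_\e=\alpha_\e^+$. So $\dot\alpha_\e\le1-\alpha_\e^+/(10\e)$. On the other hand, $\dot\alpha_\e\ge0$ when $\alpha_\e\le-1$. Therefore
$$
-1\le\alpha_\e\le10\e,
$$
which justifies \eqref{bandode}.

Points with $|g(z_0)|\le1-10\e$ never move. The remaining ones form the band $(0,4\e)$ and the set $L_\e:=\{g(z_0)<-1+10\e\}$, which decreases to $[\frac45,1)$ as $\e\to0$. On $L_\e$ we have $2\e\dot p_\e\le\alpha_\e^+$. Thus
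\begin{equation}\label{alpha}
\dot\alpha_\e=\dot\varphi-\frac{\lambda_\e(t)}{2\e}\alpha_\e^+-J_\e,\qquad\tfrac15\le\lambda_\e\le|L_\e|,\qquad J_\e:=\int_0^{4\e}\dot p_\e\,dx\le4 .
\end{equation}
In particular $-9\le\dot\alpha_\e\le1$.

\medskip\noindent{\it Step 2. Nucleation of the band.}
For $s\ge0$ and $0<y<4$ we set $A_\e(s):=\alpha_\e(2+\e s)/\e$ and $P_\e(s,y):=p_\e(2+\e s,\e y)/\e$. As long as $z_\e\le\frac32$ in the band and $2+\e s\le3$,
$$
2\,\partial_sP_\e=(A_\e-\tfrac52y+P_\e)^+,\qquad A_\e'=1-\tfrac12\lambda_\e A_\e^+-\e\int_0^4\partial_sP_\e\,dy .
$$
Since $A_\e\le10$, we have $P_\e\le10\exp(s/2)$. So these equations hold on any bounded interval of $s$ when $\e$ is small, and the integral term tends to $0$ there. It follows that $A_\e\to A:=10(1-\exp(-s/10))$ and $P_\e\to P$ locally uniformly, where
$$
2\,\partial_sP=(A-\tfrac52y+P)^+,\qquad P(0,y)=0 .
$$

Fix $y\in(0,4)$. As $A(s)\to10>\frac52y$, we have $P(s,y)\to+\infty$ as $s\to+\infty$. Choose $s_*$ such that $A-\frac52y+P>40$ at $s_*$. Let
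$$
\chi_\e(t):=\alpha_\e(t)+g(z_\e(t,\e y))-1\le2 .
$$
For small $\e$ we then have $\chi_\e(2+\e s_*)\ge40\e$.

\medskip\noindent{\it Step 3. Softening of the band.}
While $z_\e(t,\e y)\le\frac32$ and $\chi_\e\ge36\e$, we have
$$
\dot\chi_\e\ge-9+\frac{\chi_\e}{2\e}\ge\frac{\chi_\e}{4\e}.
$$
Since $\chi_\e\le2$, the function $z_\e(\cdot,\e y)$ reaches $\frac32$ before the time $2+\e s_*+4\e\log(1/\e)$. On $[2,2+\frac1{36}]$ we have $\alpha_\e\ge-\frac14$. On this interval, therefore, $\chi_\e\ge\frac14$ once $z_\e\ge\frac32$, and $z_\e$ reaches $2$ within a further time $4\e$.

We have shown that, for every $t>2$ and $y\in(0,4)$, the equality $g(z_\e(t,\e y))=2$ holds for small $\e$. By dominated convergence,
\begin{equation}\label{J}
J_\e(t)-2(\alpha_\e(t)+1)\to0\qquad\text{for every }t>2 .
\end{equation}

\medskip\noindent{\it Step 4. The limit.}
Let $\alpha$ be a locally uniform limit of a subsequence of $\alpha_\e$. By \eqref{alpha} and \eqref{J}, $\dot\alpha\le-1-2\alpha$. As $\alpha(2)=0$, we get $\alpha<0$ for $t>2$. So, along the subsequence, the bounded term $\alpha_\e^+/\e$ eventually vanishes on each compact subset of $(2,+\infty)$. Passing to the limit in \eqref{alpha} we obtain \eqref{maxwell}. In particular the whole family converges. Note that \eqref{maxwell} gives $\sigma>1$ and $\dot\ell=2(\sigma-1)$.

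It also follows that $p_\e(t)\to0$ uniformly outside the band. In the band, \eqref{bandode} gives
$$
\e\,p_\e(t,\e y)\to\frac12\int_2^t(\sigma-1)\,dr=\frac{\ell(t)}4
$$
boundedly for $y\in(0,4)$. The formula for $u$ follows. So does the formula for $\mu$, by the change of variables $x=\e y$ and the homogeneity of the test functions. Finally,
$$
\rho(s,t)^2=2\int_0^4\Big(\frac{\ell(t)-\ell(s)}4\Big)^2dy=\tfrac12(\ell(t)-\ell(s))^2,
$$
hence $\beta^2=2(\sigma-1)^2$ for $t>2$. By Corollary~\ref{oneD}, $\OO=0$ and $\rr=0$. The value of $\Lambda$ now follows from (ev4).
\end{proof}

\section{Examples with fronts and oscillations}

In this section $\Om=(0,1)^d$, $\C=\mathrm{Id}$, $z_0=0$, and $g:=-V'$ is smooth and nondecreasing. The viscosities are of type (C) or (D). The strains depend only on $t$ and $x_1$, and in the proofs we write $x$ for $x_1$.

\subsection{A dissipative front}
Let $d\ge2$ and consider case (DP). With $B:=(\be_1\otimes\be_1-\be_2\otimes\be_2)/\sqrt2$, let
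$$
K:=\{(sB+\sigma',\zeta)\in\Xi:\ \sigma'{:}B=0,\ |s|+|\zeta|\le3,\ |\sigma'|\le20\}.
$$
Given $\eta\in(0,1)$, we choose $g\ge0$ with $g(0)=1$, concave on $[0,\eta]$, and equal to $2$ on $[\eta,+\infty)$. Then $\gamma:=\int_0^2(2-g)\,d\theta\in(0,\eta)$. The data are
$$
w=\sqrt2\,t\,x_1\be_1,\qquad u_0=\tfrac1{\sqrt2}(x_1^2-x_1)\be_1,\qquad p_0=(2x_1-1)B,\qquad e_0=Eu_0-p_0 .
$$

\begin{theorem}\label{front}
On $[0,4]$ the approximable quasistatic evolution with these data is unique, and is the same for both types. The functions $e_k(t)$ and $q_k(t)$ converge strongly in $L^2$, their limits are continuous in time with values in $L^2$, and $\OO=\beta=0$. With $X(t):=(\sqrt{2t+1}-2)^+$, for $0\le a<b\le4$ we have
$$
\rr([a,b))=(1-\gamma)\big(X(b)-X(a)\big),\qquad\QV(a,b)=X(b)-X(a).
$$
\end{theorem}

Thus $\rr$ is nonzero and absolutely continuous on $[0,4)$. Since $\gamma$ can be arbitrarily small, the constant $1$ in (ev5) is optimal.

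\begin{proof}
{\it Step 1. Reduction to a scalar equation.}
We look for a solution with $u_k$ parallel to $\be_1$ and $p_k=p_0+z_kB$. By equilibrium and the boundary conditions, the only nonzero components of the stress are
\begin{equation}\label{frontstress}
\sigma_{11}=\sqrt2\,t-\tfrac1{\sqrt2}\int_0^1z_k\,dx,\qquad\sigma_{22}=\tfrac1{\sqrt2}(2x-1+z_k).
\end{equation}
Hence $s_k:=\sigma_k{:}B=\tau_k-x-\frac12z_k$, where
$$
\tau_k(t):=t+\tfrac12-\tfrac12\int_0^1z_k\,dx .
$$
As long as $-1\le s_k\le4$, $z_k\ge0$, and $|\sigma_k|\le20$, condition (re3) reads
\begin{equation}\label{frontode}
2\e_k\dot z_k=(\tau_k-x-F(z_k))^+,\qquad F(\theta):=3+\tfrac12\theta-g(\theta).
\end{equation}
We define $z_k$ by \eqref{frontode}, with $z_k(0)=0$, and check these bounds at the end of Step 2.

We have $F(0)=2$, $F<2$ on $(0,2)$, and $F(\theta)=1+\frac12\theta$ for $\theta\ge2$. Let $Z(r):=0$ for $r\le2$ and $Z(r):=2(r-1)$ for $r>2$. Then $F(Z(r))\ge r$, and $F<r$ on $[0,Z(r))$. By comparison we obtain the following facts, for $c\in\R$, $h>0$, and times in $[0,4]$:
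\begin{itemize}
\item[(i)] if $\tau_k\le c$ on $[0,t]$, then $z_k(t,x)\le Z(c-x)$;
\item[(ii)] if $\tau_k\ge c$ on $[t_k-h,t_k]$ for large $k$, then $\liminf_kz_k(t_k,x)\ge Z(c-x)$.
\end{itemize}
For (ii), note that each level below $Z(c-x)$ is crossed within a time of order $\max_{[0,4]}\e_k$.

\medskip\noindent{\it Step 2. Convergence.}
Let $\tau(t):=t+\frac12$ on $[0,\frac32]$ and $\tau(t):=2+X(t)$ on $[\frac32,4]$. This function is increasing and Lipschitz, and a direct computation gives
\begin{equation}\label{tau}
\tau(t)=t+\tfrac12-\tfrac12\int_0^1Z(\tau(t)-x)\,dx .
\end{equation}
On $[0,\frac32]$ we have $z_k=0$ and $\tau_k=\tau$.

Suppose that, along a subsequence, $t_k\to t$ and $\tau_k(t_k)\ge\tau(t_k)+2h$ with $0<h<1$. Since $\dot\tau_k\le1$, we have $\tau_k\ge\tau(t)$ on $[t_k-h,t_k]$ for large $k$. Then (ii), Fatou's lemma, and \eqref{tau} give $\limsup_k\tau_k(t_k)\le\tau(t)$, a contradiction.

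Hence $\tau_k\le\tau+\eta_k$ on $[0,4]$, with $0\le\eta_k\to0$. By (i),
\begin{equation}\label{zupper}
0\le z_k(t,x)\le Z(\tau(t)+\eta_k-x).
\end{equation}
Inserting this bound in the definition of $\tau_k$ and using \eqref{tau}, we see that $\tau_k\to\tau$ uniformly. So $\int z_k(t)\,dx\to\int z(t)\,dx$, where $z(t,x):=Z(\tau(t)-x)$. Together with \eqref{zupper}, this shows that $z_k(t)\to z(t)$ in $L^1$, and hence in $L^2$.

Moreover, \eqref{zupper} gives $-\frac12-o(1)\le s_k\le3+o(1)$ and $z_k\le4+o(1)$. Thus the bounds required in Step 1 hold for large $k$.

\medskip\noindent{\it Step 3. The remainder.}
By strong convergence $\OO=0$, and $\beta=0$ because $q_k$ is bounded. Since $\HH(\dot q_k)=3\int\dot z_k\,dx$, we have $\hh=\dd$ on $[0,4)$. So $\rr=\vv$ there. By \eqref{frontode},
$$
\int_0^Ta_k^2\,dt=\int_0^1\Big(\int_0^T(\tau_k-x)\dot z_k\,dt-\int_0^{z_k(T,x)}F(\theta)\,d\theta\Big)dx .
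$$
We may replace $\tau_k$ by $\tau$, integrate by parts in $t$, and pass to the limit. The layers with $x>X(T)$ give no contribution. In each layer with $x<X(T)$, the function $z$ jumps from $0$ to $2$ when $\tau-x=2$, and afterwards $\tau-x=F(z)$. Such a layer contributes $\int_0^2(2-F)\,d\theta=1-\gamma$. Therefore $\rr([0,T))=(1-\gamma)X(T)$.

By \eqref{frontstress}, the increment $e(t)-e(t-h)$ equals $\sqrt2\,\be_2\otimes\be_2+O(h)$ for $X(t-h)<x<X(t)$, and is $O(h)$ elsewhere. Hence $G(t-h,t)=X(t)-X(t-h)+O(h^2)$, which gives the value of $\QV$.
\end{proof}

\subsection{Oscillation of the stress}
Let $d\ge3$ and $\Gamma_0=\partial\Om$. We set
$$
A_1:=\tfrac1{\sqrt2}(\be_2\otimes\be_3+\be_3\otimes\be_2),\qquad A_2:=\tfrac1{\sqrt2}(\be_2\otimes\be_2-\be_3\otimes\be_3).
$$
For $(\sigma,\zeta)\in\Xi$ we write $\sigma=s_1A_1+s_2A_2+\sigma'$, with $\sigma'$ orthogonal to $A_1$ and $A_2$, and we put $\xi:=(s_2+\zeta)/\sqrt2$. Let
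$$
K:=\{|s_1|+|\xi|\le20,\ |\zeta|\le20,\ |\sigma'|\le20\},
$$
and assume that $g(\theta)=2\theta$ for $|\theta|\le5$ and $|g|\le15$. The data are
$$
w(t,x)=(tA_1+\sqrt2\,\varphi(t)A_2)x,\qquad u_0=0,\qquad e_0=-p_0=(20-x_1)A_1,
$$
where $\varphi$ is supported in $[0,1]$, $\varphi(0)=0$, and $|\dot\varphi|\le\frac14$.

\begin{theorem}\label{osc}
For every sequence of viscosities of type {\rm(C)} or {\rm(D)} there are a function $\varphi\in C^\infty$ as above and a subsequence $k_n$ with the following property. For every $t\in[\frac32,2]$, neither $e_{k_n}(t)$ nor $z_{k_n}(t)$ has a subsequence converging strongly in $L^1$. In particular, every evolution generated by a subsequence of $k_n$ has $\OO>0$ on $\Theta\cap[\frac32,2]$.
\end{theorem}

\begin{proof}
{\it Step 1. Reduction to independent layers.}
Since $A_1\be_1=A_2\be_1=0$, every field $s_1(x_1)A_1+s_2(x_1)A_2$ is in equilibrium. For a given viscosity $\e$ we look for a solution of the form
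$$
u=w,\qquad p=p_0+\pi A_1+\tfrac1{\sqrt2}yA_2,\qquad z=\tfrac1{\sqrt2}y .
$$
As long as $|z|\le5$, we have
$$
\alpha:=s_1-20=t-x-\pi,\qquad s_2=\sqrt2\,\varphi-\tfrac1{\sqrt2}y,\qquad\xi=\varphi+\tfrac12y .
$$
If $K$ is replaced by the wedge $\{\alpha+|\xi|\le0\}$, condition (re3) becomes the Lipschitz system
\begin{equation}\label{oscode}
\e(\dot\pi,\dot y)=\begin{cases}(0,0)&\text{if }\alpha\le-|\xi|,\\ \frac12(\alpha+|\xi|)(1,\sgn\xi)&\text{if }|\alpha|\le|\xi|,\\ (\alpha,\xi)&\text{if }\alpha\ge|\xi|,\end{cases}
\end{equation}
with $\pi(0)=y(0)=0$.

Its solution satisfies $|y|\le\pi$. Where $\dot\pi>0$ we have $\pi<t+|\xi|\le t+1+\frac12\pi$. Thus $|y|\le\pi\le6$ for $t\le2$. It follows that $|z|\le5$ and that $S$ lies in the ball of radius $13$ centred at $(20A_1,0)$. The projection of $S$ onto the wedge lies in the same ball, where $K$ coincides with the wedge. So \eqref{oscode} gives the regularized evolution on $[0,2]$.

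Let $\bar\e:=\max_{[0,2]}\e$. Since $\e\dot\pi\ge\alpha$, we have $\dot\alpha\le1-\alpha/\e$, and hence $\alpha\le\bar\e$.

\medskip\noindent{\it Step 2. The first bump selects the sign.}
Suppose that $x\le t_0<t_1\le1$, that $\varphi=0$ on $[x,t_0]$, and that $\varphi>0$ on $(t_0,t_1)$. Suppose also that $\bar\e\le\frac1{30}$ and $4\bar\e<\max_{[t_0,t_1]}\varphi$. We claim that
\begin{equation}\label{sign}
y(t,x)\ge\tfrac13\qquad\text{for }t\in[\tfrac32,2].
\end{equation}
By symmetry, a negative bump gives $y\le-\frac13$.

For $t\le x$ we have $|\varphi(t)|\le x-t$, so $\pi=y=0$. On $[x,t_0]$ we have $y=\xi=0$ and $\alpha\ge0$. On $[t_0,t_1]$ we have $\e\dot y\ge-\xi^-\ge-\frac12y^-$. By Gronwall's lemma $y\ge0$ there, and so $\xi\ge\varphi$.

Hence there is a first time $t'\in(t_0,t_1)$ at which $\xi=4\bar\e$. On $[t_0,t']$ we have $\dot\alpha=1$ whenever $\alpha\le-4\bar\e$, so $\alpha(t')\ge-4\bar\e$. After $t'$, and as long as $\xi>\bar\e$, we have $\alpha<\xi$, hence $\dot y=\dot\pi=1-\dot\alpha$. Therefore
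\begin{gather*}
y(t)-y(t')\ge t-t'-5\bar\e,\\
\xi(t)\ge4\bar\e-\tfrac14(t-t')+\tfrac12(t-t'-5\bar\e)\ge\tfrac32\bar\e .
\end{gather*}
So the condition $\xi>\bar\e$ persists up to $t=2$. Since $t'<1$ and $y(t')\ge0$, we obtain \eqref{sign}.

\medskip\noindent{\it Step 3. Construction of the load.}
We define $\varphi_n$ and $k_n$ by induction, starting from $\varphi_0=0$. Assume that the support of $\varphi_{n-1}$ is a finite union of closed intervals, of total length at most $\sum_{j=1}^{n-1}2^{-j-3}<\frac18$.

Divide $[0,1]$ into equal cells of length $h_n\le\frac1{4n}$. Call a cell {\em free\/} if it does not meet the support of $\varphi_{n-1}$. For $h_n$ small, the free cells have total length at least $\frac{13}{16}$. If the $j$-th cell is free, we place in it a smooth bump supported on its last portion of length $2^{-n-3}h_n$. The bump has the strict sign $(-1)^j$ in the interior of that portion. Let $\varphi_n$ be the sum of $\varphi_{n-1}$ and of these bumps. We take the amplitudes so small that
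\begin{itemize}
\item $\|\varphi_n-\varphi_{n-1}\|_{C^n}\le2^{-n-2}$;
\item the solutions $y$ of \eqref{oscode} with viscosities $\e_{k_1},\dots,\e_{k_{n-1}}$ change by at most $2^{-n-4}$ on $[0,2]\times(0,1)$ when $\varphi_{n-1}$ is replaced by $\varphi_n$.
\end{itemize}
The second condition can be met by continuous dependence on the data.

The points lying in a free cell, to the left of its bump, form a set of measure at least $\frac34$. Let $E_n$ be the set of $x$ such that both $x$ and $x+h_n$ are points of this kind. Then $|E_n|\ge\frac12-h_n\ge\frac14$. We choose $k_n>k_{n-1}$ so large that Step 2 applies to all the new bumps. For the load $\varphi_n$ this gives
$$
|y_{k_n}(t,x+h_n)-y_{k_n}(t,x)|\ge\tfrac23\qquad\text{for }x\in E_n,\ t\in[\tfrac32,2].
$$

The limit $\varphi:=\lim_n\varphi_n$ is of class $C^\infty$, with $|\dot\varphi|\le\frac14$. For this load the last inequality holds for every $n$, with $\frac23$ replaced by $\frac12$. Since $h_n\to0$, translations are not equicontinuous in $L^1$ along any subsequence of $y_{k_n}(t)$. So no subsequence converges strongly. The conclusion follows, because $z=y/\sqrt2$ and $e{:}A_2=\sqrt2\,\varphi-y/\sqrt2$.
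\end{proof}

\end{document}
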